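# The large $N$ limit of $SU(N)$ fractional instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the self-dual $SU(N)$ gauge fields of charge $1/N$ on $\mathbf R\times\mathbf T^3$, with periods $(l/N,l/N,l)$ and magnetic flux $m$, have a large $N$ limit. Up to errors exponentially small in $N$, the rescaled action density, the Wilson loops and the long Polyakov loop are universal smooth functions of $\theta=\bar m/N$, where $m\bar m=1 \bmod N$. Along the Fibonacci sequence this establishes the scaling observed on the lattice for $N\le21$. It also gives the corrections to all orders, starting at $(-1)^n/N^2$, and shows that the short Polyakov loops vanish exponentially. The field strength remains bounded if and only if $\theta$ stays away from the integers.

## 1 Introduction

Twisted boundary conditions, introduced by 't Hooft, allow Yang-Mills fields on a torus to carry fractional topological charge [1]. On $\mathbf R\times\mathbf T^3$ the self-dual fields of this kind describe tunneling between classical vacua. Their shape is known mostly from the lattice [2]. The explicit solutions, and the expansions around them [3], require a four-torus with special aspect ratios.

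We take spatial periods $l_1=l_2=l/N$, $l_3=l$, with $N\ge2$, and a flux $m$ coprime to $N$. The potential is Hermitian and traceless, $\nabla=\partial-iA$, and
$$A_\mu(x+l_j\hat\jmath)=\Gamma_jA_\mu(x)\Gamma_j^\dagger,\qquad \Gamma_1\Gamma_2=e^{2\pi im/N}\Gamma_2\Gamma_1,\qquad\Gamma_3=1,\tag{1}$$
with $\Gamma_j\in SU(N)$. By a *fractional instanton* we mean any smooth self-dual field obeying (1) with
$$Q=\int d^4x\,s(x)=\frac1N,\qquad s=\frac1{16\pi^2}\mathrm{Tr}\,F_{\mu\nu}F_{\mu\nu}.$$
Its energy profile is $s_0(x_0)=\int d^3x\,s$. For a closed curve $\gamma$, lifted to $\mathbf R^4$, with length $|\gamma|$, winding numbers $w_j$ and parallel transporter $U_\gamma$, we put
$$W(\gamma)=\frac1N\mathrm{Tr}\big(U_\gamma^\dagger\,\Gamma_1^{w_1}\Gamma_2^{w_2}\big).$$
The Polyakov loop $W_j(x)$ corresponds to the straight line winding once in direction $j$.

This geometry is suggested by volume independence [4], and stability arguments single out the Fibonacci values $N=F_n$, $m=F_{n-2}$ [5]. Dasilva Golán and García Pérez [6,7] minimized the lattice action for $N=3,5,8,13,21$. They found that the rescaled action density and $W_3$ approach universal curves, that the density flattens in the twisted plane, and that $W_1,W_2$ decrease with $N$. Later work has treated moduli spaces on $\mathbf T^4$ [8] and an ADHM description on $\mathbf R^2\times\mathbf T^2$ [9]. To our knowledge the existence of the limit has not been proved, nor its rate determined.

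Our result covers every coprime flux. We use units $l=2\pi$, write $\|\cdot\|$ for the operator norm, and set
$$\theta=\bar m/N\in(0,1),\qquad m\bar m=1\bmod N .$$

**Theorem.** *There are functions $\rho_\theta(x_0,x_3)$ and $\mathcal W_\theta(\gamma)$, given by (11) and (14), which are independent of $N$ and $C^\infty$ in the real variable $\theta\in(0,1)$, with the following property. For each compact interval $I\subset(0,1)$ there are $C,c>0$ such that, for all $N,m$ with $\theta\in I$, every fractional instanton satisfies, after a translation and a center transformation:*

*(a) $\|F_{\mu\nu}(x)\|\le C/(1+x_0^2)$, and $Ns_0(x_0)\le C_{I,\kappa}\,e^{-\kappa|x_0|}$ for every $\kappa<2$.*

*(b) $|l^2s(x)/N-\rho_\theta(x_0,x_3)|\le Ce^{-cN(1+|x_0|)}$. Each $\partial_\theta^j\rho_\theta$ is bounded uniformly in $x_0,x_3$ and $\theta\in I$.*

*(c) If $w_1=w_2=0$, then $|W(\gamma)-\mathcal W_\theta(\gamma)|\le Ce^{C|\gamma|-cN}$. For any winding, $|W(\gamma)|\le Ce^{C|\gamma|-cd}$, where $d$ is the distance from $(mw_1,mw_2)$ to $N\mathbf Z^2$.*

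*Moreover, for all coprime $N,m$:*

*(d) fractional instantons exist, and each has $\sup_x\|F_{12}\|\ge[2\pi\min(\theta,1-\theta)]^{-1}$.*

The limit therefore exists whenever $N\to\infty$ with $\bar m/N$ converging in $(0,1)$, and no Diophantine condition is needed. For $m=1$, on the other hand, the curvature diverges. This agrees with the estimate that the Morita dual noncommutative instanton has size $\sqrt\theta$ [10].

In the Fibonacci case $\bar m=(-1)^nF_{n-2} \bmod N$. For odd $n$ we apply $A\to-A^*$, which reverses $m$, preserves $s$ and conjugates the loops. Then $\theta=F_{n-2}/F_n$ for all $n$. With $\varphi$ the golden ratio, Binet's formula gives
$$\theta=\varphi^{-2}+\epsilon_n,\qquad\epsilon_n=\frac{(-1)^{n+1}}{\varphi^nF_n}=\frac{(-1)^{n+1}}{\sqrt5\,N^2}+O(N^{-4}).$$
Taylor's theorem now yields the following.

**Corollary.** *Along the Fibonacci sequence, for every $J$ and uniformly on $\mathbf R\times\mathbf T^3$,*
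$$\frac{l^2s(x)}N=\sum_{j<J}\frac{\epsilon_n^j}{j!}\,\partial_\theta^j\rho_\theta(x_0,x_3)\Big|_{\theta=\varphi^{-2}}+O(N^{-2J}).\tag{2}$$
*The analogous expansion holds for each fixed loop with $w_1=w_2=0$. The short Polyakov loops satisfy $|W_1|,|W_2|\le Ce^{-cN}$, since for them $d=F_{n-2}\ge N/3$.*

The proof uses the Nahm transform. Van Baal found that unit charge on $\mathbf R\times\mathbf T^3$ gives an abelian dual field with point sources [11], and twists were incorporated in [12]. Rigorous treatments are in [13,14]. The inversion theorem of [14] assumes that the sources have distinct projections to a two-torus, which fails here, so we adapt the argument of [15]. These facts at fixed $N$ are only tools. The new step is the control of the dual problem uniformly in $N$. It describes a particle in a crystal with flux $\theta$ per cell, and we show that it has a gap. Ideas from the theory of magnetic Schrödinger operators [16,17] then apply.

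Section 2 sets up the dual problem and proves the gap. Section 3 treats the action density and section 4 the loops, and section 5 summarizes. The arguments at fixed $N$, including (d), are in two appendices. In sections 2–4 no constant depends on $N$.

## 2 The dual gauge field

Let $g(k)$ be the $\mathbf Z^3$-periodic solution of $-\Delta g=\delta-1$ with zero mean. For any real $\theta\in(0,1)$ define
$$\Phi_\theta(k)=2\pi\big[g(k)-g(k-\theta\hat3)\big],\qquad B=-\nabla\Phi_\theta .\tag{3}$$
This is a lattice of Dirac monopoles, with poles $\pm1/(2r)$ on $S_+=\mathbf Z^3$ and $S_-=\theta\hat3+\mathbf Z^3$. Write $S=S_+\cup S_-$.

The flux of $B$ through a unit square at fixed $k_j$ is piecewise constant in $k_j$, jumps by $\pm2\pi$ at the poles, and has zero average. It therefore vanishes for $j=1,2$, and equals $2\pi(1-\theta)$ or $-2\pi\theta$ for $j=3$.

Let $Y=\mathbf R^2\times(\mathbf R/\mathbf Z)$. On $Y\setminus S$ there is a unique line bundle $L_\theta$ with a connection $\hat\nabla=\partial-ia$ that has field $B$ and trivial holonomy on the circle $k_1=k_2=\frac12$. The unit translations in $k_1,k_2$ lift to connection-preserving maps $R_1,R_2$, unique up to constant phases. Their commutator is the holonomy around a unit square:
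$$R_1R_2=e^{-2\pi i\theta}R_2R_1 .\tag{4}$$

We use two Hilbert spaces. The first is $\mathcal H=L^2(Y;L_\theta\otimes\mathbf C^2)$, defined for all $\theta$. For $\theta=\bar m/N$, the matrices $M_1=\Gamma_2^{\bar m}$ and $M_2=\Gamma_1^{-\bar m}$ satisfy $M_1M_2=e^{2\pi i\theta}M_2M_1$. The maps $R_j\otimes M_j$ then commute, so $L_\theta\otimes\mathbf C^2\otimes\mathbf C^N$ descends to the unit torus. Its $L^2$ sections form the second space, $\mathcal H_N$.

Let $e_\mu=(1,-i\vec\sigma)$ and $\bar e_\mu=e_\mu^\dagger$. On either space consider
$$\hat D_x=-i(\Phi_\theta-x_0)+e_j(\hat\nabla_j+ix_j),\qquad x\in\mathbf R^4 .$$
Its domain $H^1$ is the completion, in the norm $\|u\|+\|\hat\nabla u\|$, of the smooth sections with compact support away from $S$. The Kato and Hardy inequalities show that $\Phi_\theta:H^1\to L^2$ is bounded. Since $B=-\nabla\Phi_\theta$, the spin terms in $\hat D^\dagger\hat D$ cancel:
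$$\|\hat D_xu\|^2=\|(\hat\nabla+i\vec x)u\|^2+\|(\Phi_\theta-x_0)u\|^2 .\tag{5}$$

**Lemma 1.** *For $\theta\in I$, on both spaces, $\hat D_x^\dagger\hat D_x\ge\lambda:=c(1+x_0^2)$.*

*Proof.* By Kato's inequality, (5) is at least $\int|\nabla h|^2+(\Phi_\theta-x_0)^2h^2$ with $h=|u|$. This expression involves neither $N$ nor the gauge field. It suffices to bound it on the cell $\mathcal C=[-\frac12,\frac12]^2\times\mathbf R/\mathbf Z$.

For $|x_0|\ge T$, with $T$ large depending on $I$, we have $|\Phi_\theta-x_0|\ge|x_0|/2$ outside the balls of radius $b=2/|x_0|$ around the two poles. These balls are controlled by the scaled Poincaré inequality
$$\int_{r<b}h^2\le Cb^2\int_{r<2b}|\nabla h|^2+C\int_{b<r<2b}h^2 .$$
This gives the lower bound $cx_0^2$.

For $|x_0|\le T$ we have $\Phi_\theta-x_0\ge1$ on a fixed ball around the positive pole. The Poincaré inequality $\int_{\mathcal C}h^2\le C\int_{\mathcal C}|\nabla h|^2+C\int_{\rm ball}h^2$ finishes the proof. ∎

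We can thus define
$$f_x=(\hat D_x^\dagger\hat D_x)^{-1},\qquad P_x=1-\hat D_xf_x\hat D_x^\dagger .$$
Here $f_x$ commutes with $\vec\sigma$, and $P_x$ projects on the $L^2$ solutions of $\hat D_x^\dagger u=0$ away from $S$.

These operators are stable under the replacement
$$\hat D\to\hat D-e\cdot y,\qquad\hat D^\dagger\to\hat D^\dagger+\bar e\cdot y,$$
where $y$ is any real vector field with $|y|\le\sqrt\lambda/4$. Indeed $\hat Df^{1/2}$ is an isometry, so $f$ becomes $f^{1/2}(1+Z)^{-1}f^{1/2}$ with $\|Z\|\le\frac14+\frac14+\frac1{16}$. The modified operators therefore obey
$$\|f\|\le3/\lambda,\qquad\|\hat Df\|,\ \|f\hat D^\dagger\|\le3/\sqrt\lambda,\qquad\|P\|\le5 .\tag{6}$$
A constant $y$ gives the holomorphic continuation to $x+iy$. A gradient $y=\nabla\phi$ gives conjugation by $e^\phi$, as in [16].

If a dot denotes the derivative with respect to a parameter, then
$$\begin{aligned}\dot f&=-f\dot{\hat D}{}^\dagger(\hat Df)-(f\hat D^\dagger)\dot{\hat D}f,\\ (\hat Df)^{\displaystyle\cdot}&=P\dot{\hat D}f-(\hat Df)\dot{\hat D}{}^\dagger(\hat Df),\\ \dot P&=-P\dot{\hat D}(f\hat D^\dagger)-(\hat Df)\dot{\hat D}{}^\dagger P .\end{aligned}\tag{7}$$
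In particular $\|\partial P/\partial x_\mu\|\le C/\sqrt\lambda$, also after the replacement.

The link with the instanton is the following statement, proved in appendix A.

**Proposition 2.** *On $\mathcal H_N$ the rank of $P_x$ is at most $N$. Given a fractional instanton, after a translation and a center transformation, and for suitable phases of $R_1,R_2$, there are isometries $v_x:\mathbf C^N\to\mathcal H_N$, smooth in $x$, with*
$$v_xv_x^\dagger=P_x,\qquad A_\mu=iv^\dagger\partial_\mu v,\qquad F_{0j}=-2v^\dagger\sigma_jf\,v,\qquad v_{x+l_j\hat\jmath}=J_jv_x\Gamma_j^\dagger ,\tag{8}$$
*where $J_j=e^{-il_jk_j}\Gamma_j$ is unitary on $\mathcal H_N$. The loop $W_3$ tends to $1$ as $x_0\to+\infty$ and to $e^{-2\pi i\theta}$ as $x_0\to-\infty$.*

Finally we relate the two spaces. Bloch's theorem for $R_j\otimes M_j$ decomposes $\mathcal H\otimes\mathbf C^N$ into copies of $\mathcal H_N$ labelled by $y=(y_1,y_2)\in[0,2\pi]^2$. On the copy $y$, the operator $\hat D_x$ acts as $\hat D_{x+y}$. Let $O_x$ be a bounded operator built from these families and containing a factor $P$. Taking the trace over one cell gives
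$$\int\frac{d^2y}{4\pi^2}\,\frac1N\mathrm{Tr}_{\mathcal H_N}O_{x+y}=\tau(O_x):=\mathrm{Tr}_{\mathcal H}(1_{\mathcal C}O_x1_{\mathcal C}).\tag{9}$$
The right side depends on $N$ and $m$ only through $\theta$.

## 3 Action density

Equation (8) and Lemma 1 give $\|F_{\mu\nu}\|\le2/\lambda$, which is the first bound in (a). They also give
$$\frac{l^2s(x)}N=\frac1N\sum_j\mathrm{Tr}F_{0j}^2=\frac4N\sum_j\mathrm{Tr}_{\mathcal H_N}(P_x\sigma_jf_x)^2 .\tag{10}$$
By (9), the average of (10) over $x_1,x_2$ is
$$\rho_\theta(x_0,x_3)=4\sum_{j=1}^3\tau\big((P_x\sigma_jf_x)^2\big)\Big|_{x_1=x_2=0}.\tag{11}$$
We take (11) as the definition of $\rho_\theta$ for all real $\theta$. Lemma 3 below shows that the trace exists.

**The twisted plane.** The right side of (10) is holomorphic for $|\mathrm{Im}(x_1,x_2)|\le\sqrt\lambda/4$. There $P$ remains an idempotent of rank $N$, so (6) bounds (10) by $C/\lambda^2$. Shifting the contour, its Fourier coefficient at $(n_1,n_2)$ is at most $Ce^{-\sqrt\lambda|n|/4}$.

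The density has period $2\pi/N$ in $x_1$ and $x_2$, so only $n\in N\mathbf Z^2$ occur. Summing over $n\ne0$ proves the inequality in (b). In particular, the profile $s_{12}=\int dx_0dx_3\,s$ studied in [6] satisfies $l^2s_{12}/N=1+O(e^{-cN})$.

**Dependence on $\theta$.** Changing $\theta$ moves the poles and changes the mean magnetic field. Both are singular perturbations. We remove the first by a change of coordinates and absorb the second in weights.

Fix $\theta_0$. Choose a smooth periodic function $\eta(k_3)$ equal to $0$ near $0$ and to $1$ near $\theta_0$. For $\theta$ near $\theta_0$, pull back by $k_3\mapsto k_3+(\theta-\theta_0)\eta(k_3)$, including the square root of the Jacobian so that the map is unitary. This map preserves $\mathcal C$ and is a translation near each pole.

The pulled-back scalar field and curvature then differ from those at $\theta_0$ by periodic terms that are smooth in $(\theta,k)$, also at the poles. The curvature difference has fluxes $(0,0,-2\pi(\theta-\theta_0))$. By the Hodge decomposition on the unit torus, the pulled-back bundle is therefore $L_{\theta_0}$ with potential
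$$a_{\theta_0}+\alpha_\theta-2\pi(\theta-\theta_0)k_1dk_2 .\tag{12}$$
Here $\alpha_\theta$ is periodic and smooth in $(\theta,k)$, and includes a multiple of $dk_3$ that fixes the holonomy. Thus all $\theta$-derivatives of $\hat D_x$ are first order operators in $\hat\nabla_{\theta_0}$. They do not depend on $x$, and their coefficients grow at most linearly in $k_1$.

Let $X^1,X^0,X^{-1}$ denote $H^1$, $L^2$ and $(H^1)^*$ at $\theta_0$. Put $\langle k\rangle=(1+k_1^2+k_2^2)^{1/2}$ and $X^s_p=\langle k\rangle^{-p}X^s$. Call a family of operators *tempered* if there is a $q$ such that, for every real $p$, it maps $X^s_{p+q}$ to $X^{s'}_p$ with locally uniform bounds. Call it *smooth* if it has tempered derivatives of all orders in these norms, with $q$ allowed to depend on the order. Products of smooth families are smooth, and by (12) so are $\hat D$ and $\hat D^\dagger$.

**Lemma 3.** *The families $f$ and $P$ are smooth in $t=(\theta,x)$. If $O,O'$ are smooth families on $X^0$, then $\tau(OPO')$ exists and is $C^\infty$ in $t$.*

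*Proof.* Apply the argument for (6) with $e^\phi=(R^2+k_1^2+k_2^2)^{p/2}$, first truncated at large $|k|$, and with $R$ so large that $|\nabla\phi|\le\sqrt\lambda/4$. It shows that $f$, $\hat Df$, $f\hat D^\dagger$ and $P$ are bounded with any polynomial weight, between the Sobolev spaces defined at $\theta$. By (12), the Sobolev norms at $\theta$ and at $\theta_0$ control each other at the cost of one power of $\langle k\rangle$. Hence these four families are tempered.

The resolvent identity
$$f_t-f_{t'}=f_t\big[(\hat D^\dagger\hat D)_{t'}-(\hat D^\dagger\hat D)_t\big]f_{t'}$$
now gives first continuity and then differentiability, with derivatives (7). Induction gives smoothness.

For rational $\theta$, equation (9) and the rank bound give $\tau(P)\le1$. For any finite orthonormal set $u_i$ supported in $\mathcal C$, the sum $\sum\langle u_i,Pu_i\rangle$ is continuous in $\theta$. Hence $\tau(P)\le1$ for all $\theta$. Since $P$ commutes with $R_1,R_2$, the same bound holds in every cell. It follows that $\langle k\rangle^{-2}P\langle k\rangle^{-2}$ has uniformly bounded trace norm.

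For tempered $O,O'$ the operators $1_{\mathcal C}O\langle k\rangle^2$ and $\langle k\rangle^2O'1_{\mathcal C}$ are bounded. So $1_{\mathcal C}OPO'1_{\mathcal C}$ is trace class, with trace norm controlled by one weighted norm of each of $O,O'$.

To differentiate it, use
$$P_t-P_{t'}=P_t(P_t-P_{t'})+(P_t-P_{t'})P_{t'} .$$
Each term contains an undifferentiated projector. The previous bound therefore gives continuity in trace norm, and then convergence of the difference quotients. The derivative of $\tau(OPO')$ is
$$\tau(\dot OPO')+\tau(OP\dot PO')+\tau(O\dot PPO')+\tau(OP\dot O').$$
Every term has the original form, so induction completes the proof. ∎

Thus $\rho_\theta$ is smooth. By (5) and (6), the weighted bounds on $f,\hat Df,f\hat D^\dagger,P$ are uniform in $x_0\in\mathbf R$ for bounded $\vec x$. By (7), their $\theta$-derivatives are sums of products of the same four operators with $x$-independent ones. The bounds on $\partial^j_\theta\rho_\theta$ are therefore uniform in $x_0$, which completes (b).

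**The tails.** We first find a gauge in which $A_1,A_2$ are small for large $|x_0|$, uniformly in $N$. Take $x_0>0$. The other end is treated in the same way, using the negative pole.

A single monopole in $\mathbf R^3$ has a zero mode proportional to $r^{-1/2}e^{-x_0r}$ (appendix A). Cut it off inside a fixed small ball around $k=0$, and call the normalized result $u_0$. Define an isometry $V_x:\mathbf C^N\to\mathcal H_N$ by $V_x\xi=e^{-i\vec k\cdot\vec x}u_0\otimes\xi$ on that ball. It has the same periodicity as $v_x$ in (8).

On the ball, the dual field differs from the single monopole by bounded terms, so $\|\hat D_x^\dagger V_x\|\le C$. Hence
$$\|(1-P)V\|=\|\hat Df\hat D^\dagger V\|\le C/x_0,\qquad\|\partial_jV\|=\|k_ju_0\|\le C/x_0 .$$
For large $x_0$, the frame $\tilde v=PV(V^\dagger PV)^{-1/2}$ is then related to $v$ by a $U(N)$ gauge transformation that respects (1). Using also $\|\partial_jP\|\le C/x_0$, we find $\|A_j\|\le\|\partial_j\tilde v\|\le C/x_0$ in this gauge.

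A traceless matrix field $X$ obeying (1) has period $2\pi$ in $x_1,x_2$. Its mean over these periods commutes with both $\Gamma_j$, so it vanishes. In Hilbert-Schmidt $L^2$ norms on a time slice, it follows that
$$\sum_{j=1,2}\|\partial_jX\|_2^2\ge\|X\|_2^2,\qquad\text{and hence}\qquad\sum_{j=1,2}\|\nabla_jX\|_2^2\ge(1-C/x_0)\|X\|_2^2 .$$

The Bianchi identity and the field equations express $\nabla^2F$ as a commutator of two field strengths, so $|\langle F,\nabla^2F\rangle|\le Cx_0^{-2}\|F\|_2^2$. Put $u=\sqrt{Ns_0}$. Differentiating $u^2$ twice and using the Cauchy-Schwarz inequality gives
$$u''\ge(1-C/x_0)\,u\qquad\text{wherever }u>0 .$$
Given $0<\kappa<2$, choose a large $T$ with $1-C/T>\kappa^2/4$. The first bound in (a) gives $u\le C$. The maximum principle then yields $u\le Ce^{-\kappa(x_0-T)/2}$ for $x_0\ge T$. This completes (a).

## 4 Polyakov loops

Parametrize $\gamma$ by arc length $t$. Let $\Omega(t)$ solve Kato's equation [18]
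$$\Omega'=[P',P]\,\Omega,\qquad\Omega(0)=1,\qquad P=P_{\gamma(t)},$$
and let $\Omega_\gamma$ be its final value. It maps the range of the initial projector to that of the final one by parallel transport. Equation (8) therefore gives
$$W(\gamma)=\frac1N\mathrm{Tr}_{\mathcal H_N}\big(P_{\gamma(0)}\Omega_\gamma^{-1}J_1^{w_1}J_2^{w_2}J_3^{w_3}\big).\tag{13}$$

Translate $\gamma$ by $y=(y_1,y_2)$. By (6) and (7), the generator $[P',P]$ is holomorphic and bounded for $|\mathrm{Im}\,y|\le c$. Gronwall's inequality gives $\|\Omega^{\pm1}\|\le e^{C|\gamma|}$ there. The operator in (13) has rank $N$, so $W(\gamma+y)$ is holomorphic and bounded by $5e^{C|\gamma|}$. Its Fourier coefficients in $y$ are at most $5e^{C|\gamma|-c|n|}$.

By (1), translations by $l_1$ and $l_2$ multiply $W$ by $e^{-2\pi imw_2/N}$ and $e^{2\pi imw_1/N}$. The only modes present are therefore
$$(n_1,n_2)=(-mw_2,\ mw_1)\bmod N .$$
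All of them have $|n|\ge d$. Summing them proves the second bound in (c).

For $w_1=w_2=0$, the nonzero modes have $|n|\ge N$. By (9), the zero mode is
$$\mathcal W_\theta(\gamma)=\tau\big(P_{\gamma(0)}\Omega_\gamma^{-1}e^{-2\pi iw_3k_3}\big).\tag{14}$$
This proves the first bound in (c).

It remains to show that (14) is smooth in $\theta$. By (6) and (7), $K_\theta=[P',P]$ is bounded on every $X^0_p$ with no loss of weight. The same then holds for $\Omega^{\pm1}$. Duhamel's formula
$$\Omega_\theta(t)-\Omega_{\theta'}(t)=\int_0^tdt'\,\Omega_\theta(t)\Omega_\theta(t')^{-1}(K_\theta-K_{\theta'})(t')\,\Omega_{\theta'}(t')$$
shows inductively that $\Omega^{\pm1}$ are smooth families, and Lemma 3 applies.

The order $N^{-2}$ cannot be improved in the supremum norm for the long Polyakov loop. Indeed, (a) gives $|\partial_0W_3|\le C/(1+x_0^2)$ uniformly in $N$, so the limits $N\to\infty$ and $x_0\to\pm\infty$ commute. Along the Fibonacci sequence the limiting loop thus runs from $e^{-2\pi i/\varphi^2}$ to $1$. At $x_0=-\infty$, by Proposition 2, the loop at finite $N$ differs from it by $2|\sin\pi\epsilon_n|\sim2\pi/(\sqrt5N^2)$.

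## 5 Summary

Fractional instantons on $\mathbf R\times\mathbf T^3$ are governed by a single family of abelian dual fields labelled by $\theta$. Their dependence on $N$ separates into two parts. The structure in the twisted plane is exponentially small. All power corrections come from the distance between $\bar m/N$ and its limit, which for Fibonacci numbers is of order $N^{-2}$ and alternates in sign. This accounts for the universality reported in [6,7] and extends it to all fluxes with $\theta$ away from the integers.

The results are classical and concern the Hamiltonian limit. The tori of finite time extent used in the simulations are not covered. The limiting profile is given as an operator trace, and we do not claim that the series (2) converges.

## A Proof of Proposition 2

In this appendix $N$ is fixed, and constants may depend on the instanton.

**Zero modes.** Flat connections obeying (1) are irreducible and nondegenerate [19]. A self-dual field of finite action therefore converges exponentially, in temporal gauge, to a flat connection at each end [20].

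The matrices in (1) are unique up to conjugation and $\mathbf Z_N$ phases. So in a $U(N)$ gauge respecting (1), the limits at $x_0\to\pm\infty$ are scalar potentials $c^\pm\in\mathbf Z^2\times N^{-1}\mathbf Z$, and $W_3\to e^{-2\pi ic_3^\pm}$. A center transformation makes $c^+\in\mathbf Z^3$. For the moment let $S_\pm=c^\pm+\mathbf Z^3$, and let $r_\pm$ be the distance from $k$ to $S_\pm$.

Following [12], let $A$ act from the left on $N\times N$ matrix fields obeying (1). The right index is a flavor index, and this bundle has instanton number $NQ$. The unitary sections
$$U_1=e^{ix_1}M_1,\qquad U_2=e^{ix_2}M_2,\qquad U_3=e^{ix_3}$$
generate an orthogonal basis on $\mathbf T^3$ with momenta $n\in\mathbf Z^3$.

Put $\nabla^k=\nabla+ik$ and $D=e_\mu\nabla^k_\mu$. Self-duality gives $D^\dagger D=-(\nabla^k)^2$, so $\ker D=0$. The limiting spatial Dirac operators have spectrum $\pm|n+k-c^\pm|$. For $k\notin S$ they are invertible and have no spectral asymmetry. The index theorem [21] then shows that $D$ is Fredholm, with
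$$\dim\ker D^\dagger=NQ=1.\tag{15}$$

Let $\psi_k$ be a normalized zero mode, $G=(D^\dagger D)^{-1}$ and $\Pi=1-DGD^\dagger$. We include a component $k_0$ through the factor $e^{-ik_0x_0}$ in $\psi$. Below, $\partial_\mu$ means $\partial/\partial k_\mu$ when it acts on $\psi$, $G$ or $\chi$. Define $a_\mu=i\langle\psi,\partial_\mu\psi\rangle$, so that $\Phi:=a_0=\langle\psi,x_0\psi\rangle$. Differentiating $D^\dagger\psi=0$ and $G^{-1}$ gives
$$(\partial_\mu+ia_\mu)\psi=iDG\bar e_\mu\psi,\qquad\partial_\mu G=2iG\nabla^k_\mu G .\tag{16}$$
The curvature of $a$ is consequently
$$i\langle\psi,G(e_\mu\bar e_\nu-e_\nu\bar e_\mu)\psi\rangle.\tag{17}$$
It is self-dual, so $\mathrm{curl}\,a=-\nabla\Phi$ and $\Phi$ is harmonic off $S$.

The maps $R_j\psi=\psi U_j^{-1}$ shift $k$ by $\hat\jmath$ and preserve the connection and $\Phi$. They satisfy (4) with $\theta=\bar m/N$, and $R_3$ commutes with $R_1,R_2$.

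**Identification of the dual field.** On the positive end the zero mode equation is $\psi'=-(H+V(t))\psi$, with $t=x_0$, $|H|\ge r_+$, and $V$ independent of $k$. Choose $T>0$ with $\int_T^\infty\|V\|\le\frac14$. Let the subscripts $\pm$ denote the positive and negative spectral parts for $H$. For $t\ge t_0\ge T$,
$$\psi(t)=e^{-H(t-t_0)}\psi_+(t_0)-\int_{t_0}^te^{-H(t-t')}(V\psi)_+dt'+\int_t^\infty e^{-H(t-t')}(V\psi)_-dt' .$$
The integral operator has norm at most $\frac14$, both in the supremum norm and with the weight $e^{r_+(t-t_0)}$. Hence $\|\psi(t)\|\le\frac43e^{-r_+(t-t_0)}\|\psi(t_0)\|$.

Squaring and integrating over $t\ge t_0\ge T$ gives $\int_T^\infty(t-T)\|\psi(t)\|^2dt\le\frac{16}9(2r_+)^{-1}$. The other end is similar, so
$$-T-\frac{16}9\,\frac1{2r_-}\le\Phi\le T+\frac{16}9\,\frac1{2r_+}.$$

The singularities of $\Phi$ are therefore at most poles $q/(2r)$. Each $q$ is an integer by flux quantization, and the charges in a cell sum to zero. Either there are no poles, or $S_+\ne S_-$ and $q=\pm1$ on $S_\pm$.

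In the first case $\Phi$ is constant and the connection is flat on the simply connected set $\mathbf R^3\setminus S$. Then $R_1$ and $R_2$ commute, which contradicts (4). In the second case $\Phi=\Phi_{\theta'}+\text{const}$, with $\theta'=c_3^-\bmod1$, and (4) forces $\theta'=\theta$. This also gives the limits of $W_3$.

Translating the instanton in $x_0$ removes the constant. Translating it by $y_3$ in $x_3$ multiplies $R_3$ by $e^{-iy_3}$, which lets us fix the holonomy. The quotient of the bundle of zero modes by $R_3$ is then $L_\theta$.

**The rank bound.** This step concerns only the dual field. Since $P_x$ is norm continuous, we may take $\vec x=0$ and $x_0\to+\infty$. A zero mode obeys $\vec\sigma\cdot\hat\nabla u=(\Phi_\theta-x_0)u$. Its current $\vec\jmath=u^\dagger\vec\sigma u$ satisfies $|\vec\jmath\,|\le|u|^2$ and
$$\int\big[2\beta(\Phi_\theta-x_0)|u|^2+\nabla\beta\cdot\vec\jmath\,\big]=0\tag{18}$$
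for every Lipschitz function $\beta$ that vanishes at the poles.

Take $\beta=\beta_0\min(1,r/\delta)$, with $\beta_0$ a cutoff around one pole. The singular terms from $r<\delta$ are $(\pm|u|^2+j_r)/\delta$. They have the same sign as the term $\pm\beta_0|u|^2/r$ from $r>\delta$. Letting $\delta\to0$ gives $\int\beta_0|u|^2/r\le Cx_0\|u\|^2$.

This integrability extends (18) to all Lipschitz $\beta$. The choice $\beta=r_+$ gives $x_0\int r_+|u|^2\le C\|u\|^2$. Altogether,
$$\int\Big(x_0r_++\frac1{x_0r_+}\Big)|u|^2\le C\|u\|^2 .$$
After rescaling $k$ by $x_0$, no norm can escape to the pole or to infinity. By interior elliptic estimates, any finite orthonormal set of zero modes has a subsequential limit. This limit is an orthonormal set of solutions of
$$\vec\sigma\cdot\hat\nabla u=\Big(\frac1{2r}-1\Big)u,\qquad\int(1+r^{-1})|u|^2<\infty,$$
for a single unit monopole with $N$ decoupled flavors.

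Write $\vec\sigma\cdot\hat\nabla=\sigma_r(\partial_r+1/r+K/r)$. The angular Dirac operator $K$ anticommutes with $\sigma_r$. For unit flux its kernel is one dimensional, with $\sigma_r=1$, and this sector gives $u\propto r^{-1/2}e^{-r}$.

In a sector with $K^2=\nu^2>0$, the two components $(p,q)$ of $ru$ obey
$$p'+\frac\nu rq=\Big(\frac1{2r}-1\Big)p,\qquad q'+\frac\nu rp=-\Big(\frac1{2r}-1\Big)q .$$
Thus $(\mathrm{Re}\,p\bar q)'=-\nu(|p|^2+|q|^2)/r$. Integrability makes $p\bar q$ tend to zero along sequences $r\to0$ and $r\to\infty$, so $p=q=0$. There is one solution per flavor, and the rank is at most $N$.

**Reconstruction.** Put $\chi=G\psi$. By (16),
$$(\partial_\mu+ia_\mu)\chi=iG(2\nabla^k_\mu+e_\nu\bar e_\mu\nabla^k_\nu)\chi .$$
Since $\bar e_\mu e_\nu\bar e_\mu=-2\bar e_\nu$, we get $\bar e_\mu(\partial_\mu+ia_\mu)\chi=0$. With spinor indices $\alpha,\beta$, define
$$(v_x\xi)_\alpha(k)=\frac{4\pi}{\sqrt N}\,e^{-ik\cdot x}\,\psi_k\otimes\varepsilon_{\alpha\beta}\,\chi_{k,\beta}(x)^\dagger\xi .$$
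This section is independent of the phase of $\psi_k$ and invariant under $R_j\otimes M_j$. It solves $\hat D_x^\dagger v_x=0$ off $S$, and it has the periodicity in (8).

We next compute $v_x^\dagger v_y$. The spinor trace of $\Pi$ is $2(1+\nabla^k_\mu G\nabla^k_\mu)$, so (16) gives
$$G\,(\mathrm{tr}\,\Pi)\,G=-\tfrac14\partial_\mu\partial_\mu G .$$
Let $x,y$ lie in a small ball, put $z=x-y$, and define $h_k=N^{-1}e^{ik\cdot z}\,\mathrm{tr}_{\rm flavor}G_k(x,y)$. This kernel is periodic in $\vec k$, independent of $k_0$, and a fundamental solution of $-\nabla^2$. The last identity becomes
$$v_x(k)^\dagger v_y(k)=4\pi^2\big(|z|^2+2i\vec z\cdot\nabla_k-\Delta_k\big)h_k .\tag{19}$$

To integrate (19) we need a bound near $S$. Choose a compact time slab on which $F$ is not identically zero. No $\nabla^k$ has a nonzero parallel section $X$ there. Indeed, $X^\dagger X$ would be constant and commute with the $\Gamma_j$, so $X$ would be invertible, and $FX=0$ would force $F=0$.

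By Rellich compactness, $\|X\|_{L^2(\rm slab)}\le C\|\nabla^kX\|$ uniformly for $k$ in a closed unit cell. So $G_k$, restricted to the slab on both sides, is uniformly bounded.

Fix $k_*\notin S$. The difference $h_k-h_{k_*}$ solves the homogeneous elliptic equation in both $x$ and $y$. It is therefore smooth across the diagonal and locally bounded uniformly in $k$.

Multiply (19) by a periodic cutoff $\zeta_\delta$ that vanishes within distance $\delta$ of $S$, and integrate by parts over the unit torus. The derivative terms involve only $h_k-h_{k_*}$, so they are bounded by $C\int(|\nabla\zeta_\delta|+|\Delta\zeta_\delta|)=O(\delta)$. Letting $\delta\to0$, first at $x=y$, shows that $v_x$ is square integrable and that
$$v_x^\dagger v_y=4\pi^2|z|^2\int d^3k\,h_k=1+iA_\mu(y)z_\mu+o(|z|).\tag{20}$$
The last step is the standard short distance expansion of a fundamental solution, as in [15].

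So $v_x$ is an isometry, and by the rank bound $v_xv_x^\dagger=P_x$. The identity $v_x=P_xv_y(v_y^\dagger P_xv_y)^{-1}v_y^\dagger v_x$ and (20) show that $v$ is differentiable in $x$, with $iv^\dagger dv=A$. Then $dv=(dP)v-ivA$ gives smoothness. The computation leading to (17), applied to $\hat D_x$, gives $F_{0j}=-2v^\dagger\sigma_jfv$. ∎

## B Proof of (d)

By (8), $\|F_{12}\|=2\|P_x\sigma_3f_xP_x\|$. Changing the phases of $R_1,R_2$ only translates $x$. Hence $\sup\|F_{12}\|$ is the same for all fractional instantons with given $N,m$, and it suffices to construct one that obeys the bound. We use a standard elementary modification [22].

Give $x_0$ the period $2\pi T$, with $T\ge1$. The coordinates $x_0-ix_3$ and $x_1+ix_2$ make the torus a product $E\times E'$ of elliptic curves, of areas $4\pi^2T$ and $4\pi^2/N^2$. Our self-dual forms are its primitive $(1,1)$-forms.

Let $b=\pm m$ be the degree on $E'$ that corresponds to the twist (1). Solve $Nb'-br=1$ with $0<r<N$, so that $r/N$ is $\theta$ or $1-\theta$. By [23] there are stable bundles $V,V'$ on $E'$ with rank and degree $(N,b)$ and $(r,b')$.

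Riemann-Roch gives a nonzero map $V\to V'$. Its image has rank at most $r$ and slope in $(b/N,b'/r]$. Fractions strictly between these endpoints have denominator at least $N+r$, so the map is onto. Define the vector bundle
$$\mathcal E=\ker\big(\mathrm{pr}_{E'}^*V\to V'|_{\{0\}\times E'}\big).$$
It has $c_1^2=-2br$ and $\mathrm{ch}_2=-b'$. Its traceless part therefore has $Q=c_1^2/(2N)-\mathrm{ch}_2=1/N$.

The slopes of $\mathcal E$ along $E'$ and $E$ are $b/N$ and $-r/N$. A subsheaf of smaller rank has slope less than $b/N-1/N^2$ on a generic copy of $E'$, and slope at most $0$ on a generic copy of $E$. Its Kähler slope minus that of $\mathcal E$ is thus less than $4\pi^2(1-T)/N^2\le0$. So $\mathcal E$ is stable, and by Donaldson's theorem [24] it has a connection whose traceless curvature is self-dual.

The curve $\{0\}\times E'$ has trivial normal bundle, so the restriction of $\mathcal E$ to it contains $V'$ as a subbundle. Let $\Pi'$ be the orthogonal projector on $V'$. The Chern-Weil inequality and $\mathrm{Tr}F_{12}=0$ give
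$$\frac1N=b'-\frac{rb}N\le\frac1{2\pi}\Big|\int_{E'}\mathrm{Tr}\,\Pi'F_{12}\Big|\le\frac{2\pi}{N^2}\min(r,N-r)\,\sup\|F_{12}\| .$$
This is the required bound on the four-torus.

Place the maximum at the origin and let $T\to\infty$. No bubble can form, because $Q<1$. By Uhlenbeck compactness [25], a subsequence converges smoothly on compact sets to a self-dual field on $\mathbf R\times\mathbf T^3$. The limit obeys the same bound, so $0<Q\le1/N$. By the index formula in (15), $NQ$ is an integer, and hence $Q=1/N$. ∎
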